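\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cL}{\mathcal{L}}

\title[Smallest excluded minors containing a gammoid]
{Every gammoid is within six elements of an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Each $n$-element gammoid is a minor of an excluded minor for gammoids that has
at most $n+6$ elements and is representable over every infinite field.
The bound is sharp for every $n\geq 6$.
\end{abstract}

\maketitle

\addtocounter{section}{1}

Answering a question of Geelen, Mayhew \cite{May16} showed that each gammoid,
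$N$, occurs as a minor of some excluded minor for the class of gammoids.
Mayhew, Newman, and Whittle \cite{MNW09} had proved the analogous result for
representability over an infinite field.
Mat\'{u}\v{s} \cite{Mat18} has since treated further classes that are closed
under principal extensions, and Campbell and Geelen \cite{CG18} have shown
that, for real-representability, the excluded minor can be taken to be
complex-representable.

How much larger than $N$ does the excluded minor have to be?
If $N$ has $n$ elements, then the matroid built in \cite{May16} has between
$3n/2+5$ and $3n+5$ elements, has rank at least $n/2+3$, and is not
representable over any field.
We determine the exact answer in the worst case.

\begin{theorem}
\label{main}
Every $n$-element gammoid, $N$, is a minor of a matroid, $M$, such that
\begin{enumerate}
\item $M$ is an excluded minor for the class of gammoids;
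\item $M$ has at most $n+6$ elements, and exactly $n+6$ if $n\geq 4$;
\item $M$ is representable over every infinite field; and
\item if $2\leq r(N)\leq n-2$, then $r(M)=r(N)+3$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{sharp}
Let $s,t\geq 3$.
An excluded minor for the class of gammoids that has
$U_{t,t}\oplus U_{0,s}$ as a minor has at least $s+t+6$ elements.
\end{theorem}

The constructions in \cite{CG18,May16,MNW09} begin by enlarging $N$ until its
ground set is a disjoint union of two bases.
After this step, Campbell and Geelen need only boundedly many further elements.
But the step itself requires $2n$ elements and rank $n$ when $N=U_{0,n}$, so
we have to avoid it.
Instead, we fix a basis of $N$, run a chain of triangles through its
complement, and run the dual of such a chain through the basis.
The two chains make conflicting demands on a representing digraph, and the
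conflict disappears when either chain is broken.
As in \cite{May16,MNW09}, relaxation of circuit-hyperplanes helps us to
identify the proper minors.

Campbell and Geelen call a class \emph{natural} if it is closed under
isomorphism, minors, direct sums, adding coloops, and principal extensions.
For natural classes $\mathcal{M}_{1}\subsetneq\mathcal{M}_{2}$, they ask
whether each member of $\mathcal{M}_{1}$ is a minor of an excluded minor for
$\mathcal{M}_{1}$ that lies in $\mathcal{M}_{2}$.
By Theorem~\ref{main}, this holds when $\mathcal{M}_{1}$ is the class of
gammoids and $\mathcal{M}_{2}$ contains the matroids representable over some
infinite field.

Let $\gamma_{n}$ and $\xi_{n}$ count the $n$-element gammoids and the
$n$-element excluded minors for gammoids, up to isomorphism.
Mayhew, Newman, and Whittle \cite{MNW21} conjecture that gammoids form a
\emph{strongly fractal} class, meaning that $\xi_{n}/\gamma_{n}\to\infty$.
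We do not prove this conjecture, but we obtain the following comparison.

\begin{corollary}
\label{count}
If $n\geq 4$, then $\xi_{n+6}\geq \gamma_{n}/(n+6)^{6}$.
Moreover,
\[
\xi_{n}\geq n^{(1/4-o(1))n^{2}}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log \xi_{n}}{\log\gamma_{n}}\geq 1.
\]
\end{corollary}

Our terminology follows \cite{Oxl11}.
A matroid on $E$ is a \emph{gammoid} if there is a digraph, $G$, with
$E\subseteq V(G)$, and a set $T\subseteq V(G)$, such that the rank of each
$X\subseteq E$ is the maximum number of vertex-disjoint directed paths from
$X$ to $T$.
A matroid $M$ is a \emph{principal extension} of $M\ba e$ if there is a flat,
$F$, of $M\ba e$ such that a subset of $E(M)-e$ spans $e$ exactly when it
spans $F$.
We then say that $e$ is \emph{placed freely} on $F$.
Adding a loop or a parallel element is a special case.
For the next result, see \cite{IP73}, \cite[Theorem~3.3]{CG18}, and
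\cite{PW70}.

\begin{proposition}
\label{closure}
The class of gammoids is closed under minors, duality, adding coloops, and
principal extensions.
Its members are representable over every infinite field.
\end{proposition}

A \emph{based matroid} is a matroid with a distinguished basis, $T$.
We call the elements of $T$ \emph{rows} and the other elements \emph{columns}.
A \emph{pair of size $k$} is a pair $(R,C)$ consisting of a set of $k$ rows
and a set of $k$ columns.
It is an \emph{exchange} if $(T-R)\cup C$ is a basis.
If $[I\,|\,D]$ is a standard representation with respect to $T$, then the
exchanges index the non-singular submatrices of $D$.
Deleting a column or contracting a row discards the exchanges that use it, and
duality interchanges rows with columns.

A \emph{network} for a based matroid is a digraph in which the columns are
sources, the rows are sinks, and $(R,C)$ is an exchange precisely when there
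are $|C|$ disjoint paths from $C$ to $R$.
Any digraph with disjoint designated sets of sources and sinks is a network
for a based gammoid.
Conversely, each based gammoid has a network.
Indeed, by \cite[Lemma~1.5]{May16}, any basis can serve as the set $T$ in the
definition of a gammoid.
We may then delete the arcs leaving $T$, and move the label of each column to
a new vertex with a single arc to the old one.

The next two operations are the union and product of linking systems, or
bimatroids; see Schrijver \cite{Sch79} and Kung \cite{Kun78}.

\begin{lemma}
\label{sum}
Let $M'$ and $M''$ be based matroids, representable over an infinite field
$\mathbb{F}$, such that no row of either is a column of the other.
There is an $\mathbb{F}$-representable based matroid, $M'+M''$, on
$E(M')\cup E(M'')$, whose exchanges are the pairs $(R'\cup R'',C'\cup C'')$,
where $(R',C')$ is an exchange of $M'$, $(R'',C'')$ is an exchange of $M''$,
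and $R'\cap R''=C'\cap C''=\emptyset$.
If $M'$ and $M''$ are gammoids, then so is $M'+M''$.
\end{lemma}

\begin{proof}
Take standard representations $[I\,|\,D']$ and $[I\,|\,D'']$, and pad $D'$
and $D''$ with zeros so that they have the same rows and columns.
Introduce an indeterminate, $z_{e}$, for each element $e$, and set
$D_{fe}=D'_{fe}+z_{f}z_{e}D''_{fe}$.
Then $\det D[R,C]$ is the sum of the terms
\[
\pm\det D'[R-R'',C-C'']\,\det D''[R'',C'']\prod_{e\in R''\cup C''}z_{e}
\]
over all pairs $(R'',C'')$ with $R''\subseteq R$ and $C''\subseteq C$.
These terms cannot cancel, so the non-singular submatrices of $D$ are as
required.
As $\mathbb{F}$ is infinite, we can evaluate the indeterminates so that all
non-zero subdeterminants remain non-zero.

For the last statement, take disjoint copies of networks for $M'$ and $M''$.
For each column, add a source with arcs to the copies of that column.
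For each row, add a sink with arcs from the copies of that row.
The result is a network for $M'+M''$.
\end{proof}

\begin{lemma}
\label{product}
Let $A^{+}$ and $B^{+}$ be gammoids on disjoint sets, with bases
$\{a_{1},a_{2},a_{3}\}$ and $\{b_{1},b_{2},b_{3}\}$ respectively.
Take the remaining elements of $A^{+}$ as columns and those of $B^{+}$ as rows.
There is a based gammoid in which $(R,C)$ is an exchange if and only if, for
some $J\subseteq\{1,2,3\}$, the sets $C\cup\{a_{j}\colon j\in J\}$ and
$R\cup\{b_{j}\colon j\in J\}$ are bases of $A^{+}$ and $B^{+}$ respectively.
\end{lemma}

\begin{proof}
Take disjoint networks for $A^{+}$ and $B^{+}$ with respect to the given
bases.
Reverse every arc of the second, and add an arc from $a_{j}$ to $b_{j}$ for
each $j$.
The set $J$ indexes the new arcs that a system of paths leaves unused.
\end{proof}

To show that a matroid is not a gammoid, we use a form of Menger's theorem.
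A \emph{cut model} of a matroid, $M$, on $E$ consists of a family, $\cL$, of
subsets of a finite set $\Omega\supseteq E$, and a function
$\mu\colon\cL\to\mathbb{Z}$.
We require that $\cL$ is closed under union and intersection, that $\mu$ is
\emph{modular}, meaning $\mu(U)+\mu(U')=\mu(U\cup U')+\mu(U\cap U')$, and that
\[
r(X)=\min\{\mu(U)\colon U\in\cL,\ U\cap E=X\}
\quad\text{for every } X\subseteq E.
\]
A set attaining this minimum is \emph{tight} (for $X$).
Counting with such a function is close to Mason's treatment of strict gammoids
\cite{Mas72}, and to the predimension viewpoint described by Evans
\cite{Eva11}.

\begin{lemma}
\label{menger}
Every gammoid has a cut model.
\end{lemma}

\begin{proof}
Let $G$, $E$, and $T$ be as in the definition.
Let $\Omega$ consist of $E$ and two new symbols, $v^{-}$ and $v^{+}$, for each
vertex $v$.
Put $U$ in $\cL$ when the following hold: if $e\in U\cap E$, then
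$e^{-}\in U$; and if $v^{+}\in U$, then $v\notin T$, $v^{-}\in U$, and
$w^{-}\in U$ for every arc $vw$.
This family is closed under union and intersection, and
\[
\mu(U)=|\{v\colon v^{-}\in U\}|-|\{v\colon v^{+}\in U\}|
\]
is modular.
The $\mu(U)$ vertices with $v^{-}\in U$ and $v^{+}\notin U$ meet every path
from $U\cap E$ to $T$, so $\mu(U)\geq r(U\cap E)$.
Given $X\subseteq E$, Menger's theorem supplies a set, $S$, of $r(X)$ vertices
meeting every path from $X$ to $T$.
Let $V_{0}$ be the set of vertices reachable from $X-S$ in $G-S$.
Then $X\cup\{v^{-}\colon v\in V_{0}\cup S\}\cup\{v^{+}\colon v\in V_{0}\}$ is
a member of $\cL$ on which $\mu$ takes the value $r(X)$.
\end{proof}

A cut model of $M$ \emph{induces} one of each minor $M/I\ba J$: retain the
sets $U$ with $U\cap(I\cup J)=I$, and subtract $r(I)$ from $\mu$.
A retained set is tight in one model exactly when it is tight in the other.
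There is also a \emph{dual} model, of $M^{*}$, consisting of the complements
$\Omega-U$, with
\[
\mu^{*}(\Omega-U)=\mu(U)+|E-U|-r(M).
\]
Its tight sets are the complements of the original tight sets.

We use the next lemma repeatedly.
Its hypothesis on ranks holds, in particular, when $X\subseteq X'$, and when
$X\cup X'$ is independent.

\begin{lemma}
\label{tight}
In a cut model, let $U$ and $U'$ be tight for $X$ and $X'$.
If $r(X)+r(X')=r(X\cup X')+r(X\cap X')$, then $U\cup U'$ and $U\cap U'$ are
tight.
\end{lemma}

\begin{proof}
We have $\mu(U\cup U')\geq r(X\cup X')$ and $\mu(U\cap U')\geq r(X\cap X')$,
and the sum of these inequalities holds with equality.
\end{proof}

For $s\geq 2$, let $A_{s}$ be the simple rank-$3$ matroid on
$\{x_{1},x_{2},q_{0},\ldots,q_{s}\}$ whose lines with more than two points are
$F_{1},\ldots,F_{s}$, where
\[
F_{i}=
\begin{cases}
\{q_{i-1},q_{i},x_{1}\}&\text{if $i$ is odd,}\\
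\{q_{i-1},q_{i},x_{2}\}&\text{if $i$ is even.}
\end{cases}
\]
It is a gammoid, since it is obtained from the basis $\{x_{1},x_{2},q_{0}\}$
by placing each $q_{i}$ in turn freely on the line $F_{i}-q_{i}$.
The sets
\[
C_{1}=\{x_{1},x_{2}\},\qquad C_{2}=\{x_{2},q_{0}\},\qquad
C_{3}=\{q_{0},q_{s}\}
\]
are two-point lines of $A_{s}$.
Informally, the next lemma says that no digraph representing $A_{s}$ has a
vertex at the point where $C_{1}$ and $C_{3}$ cross.

\begin{lemma}
\label{chain}
In any cut model of $A_{s}$, if $U$ is tight for $C_{1}$ and $U'$ is tight for
$C_{3}$, then $U\cap U'$ is tight.
\end{lemma}

\begin{proof}
Call $V\in\cL$ \emph{closed} if $\mu(Z)>\mu(V)$ for each $Z\in\cL$ properly
containing $V$.
In that case, modularity gives $\mu(Z\cap V)\leq\mu(Z)$ for all $Z\in\cL$,
with strict inequality unless $Z\subseteq V$.
If $V$ and $V'$ are closed and $Z\supsetneq V\cap V'$, then
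$\mu(Z)\geq\mu(Z\cap V)\geq\mu(V\cap V')$, and at least one of these
inequalities is strict.
Thus intersections of closed sets are closed.

For a flat $F$, let $\widehat{F}$ be the union of the sets that are tight for
$F$.
It is tight by Lemma~\ref{tight}.
It is also closed, since a superset on which $\mu$ is at most $r(F)$ must be
tight for $F$.
Let $O=\widehat{\emptyset}$.
As $O\cup\widehat{F}$ is tight for $F$, we have $O\subseteq\widehat{F}$.

Set $F_{0}=C_{1}$, and let $D_{i}=\widehat{F}_{i}\cap\widehat{C}_{3}$ for
$0\leq i\leq s$.
Each $D_{i}$ is closed, and $O\subseteq D_{i}\subsetneq\widehat{C}_{3}$.
Since $\mu(O)=0$ and $\mu(\widehat{C}_{3})=2$, either $D_{i}=O$ or
$\mu(D_{i})=1$.
If $D_{i}\neq D_{j}$, then the closed set $D_{i}\cap D_{j}$ is properly
contained in one of them, so $\mu(D_{i}\cap D_{j})\leq 0$ and
$D_{i}\cap D_{j}=O$.
By modularity, $\mu(D_{0}\cup\cdots\cup D_{s})$ is therefore the number of
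distinct sets, other than $O$, among $D_{0},\ldots,D_{s}$.

For each $i\geq 1$, the sets $F_{0}\cup\cdots\cup F_{i-1}$ and $F_{i}$ satisfy
the rank condition of Lemma~\ref{tight}.
Hence $\widehat{F}_{0}\cup\cdots\cup\widehat{F}_{s}$ is tight for $E(A_{s})$,
and its intersection with $\widehat{C}_{3}$ is tight for $C_{3}$.
So $\mu(D_{0}\cup\cdots\cup D_{s})=2$.
Now $D_{0}$, $D_{1}$, and $D_{s}$ meet $E(A_{s})$ in $\emptyset$,
$\{q_{0}\}$, and $\{q_{s}\}$ respectively, and this forces $D_{0}=O$.
Therefore $U\cap U'=(O\cap U)\cap U'$, which is tight by two applications of
Lemma~\ref{tight}.
\end{proof}

Let $L$ be a rank-$2$ set in a simple matroid.
Say that $e\in L$ is \emph{pinned} if it lies in a circuit that does not span
$L$.
Such a circuit meets $L$ only in $e$.

\begin{lemma}
\label{line}
If $L$ is a rank-$2$ set in a simple gammoid, $M$, then the number of pinned
elements of $L$ is at most the corank of $M/L$.
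\end{lemma}

\begin{proof}
Let $e_{1},\ldots,e_{m}$ be the pinned elements, with corresponding circuits
$K_{1},\ldots,K_{m}$.
In a cut model of $M$, let $Z_{0}$ be tight for $L$, and let $V_{i}$ be
minimal among the sets tight for $K_{i}$.
As $r(K_{i}\cup L)=r(K_{i})+1$, Lemma~\ref{tight} shows that
$V_{i}\cap Z_{0}$ is tight for $\{e_{i}\}$.
Hence $V_{i}\cap V_{j}\cap Z_{0}$ is tight for $\emptyset$ when $i\neq j$.

Let $Z_{i}=Z_{0}\cup V_{1}\cup\cdots\cup V_{i}$.
We show that $V_{i}\nsubseteq Z_{i-1}$.
This is clear when $i=1$.
If it fails for some $i>1$, then $V_{i}$ is the union of $V_{i}\cap Z_{0}$ and
$V'=V_{i}\cap(V_{1}\cup\cdots\cup V_{i-1})$.
The intersection of these two sets is a union of sets tight for $\emptyset$,
so is itself tight for $\emptyset$.
Thus $\mu(V')=\mu(V_{i})-1=r(K_{i})-1$.
This is impossible, because $V'$ contains $K_{i}-e_{i}$.

The function $\nu(U)=|U\cap E(M)|-\mu(U)$ is modular, and is at most the
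nullity of $U\cap E(M)$.
We have $\nu(V_{i})=1$, and the minimality of $V_{i}$ gives
$\nu(V_{i}\cap Z_{i-1})\leq 0$.
So $\nu(Z_{i})\geq\nu(Z_{i-1})+1$.
It follows that $|E(M)|-r(M)\geq\nu(Z_{m})\geq|L|-2+m$, which is the required
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
\setcounter{theorem}{1}
We first assume that $N$ is not uniform, and has rank $t\geq 2$ and corank
$s\geq 2$.
Any two $t$-element subsets of $E(N)$ are joined by a sequence of
single-element swaps, so some swap turns a basis into a non-basis.
We can therefore regard $N$ as a based matroid with rows
$P=\{p_{1},\ldots,p_{t}\}$ and columns $Q=\{q_{1},\ldots,q_{s}\}$, where
\begin{equation}
\label{zero}
(\{p_{t}\},\{q_{s}\})\text{ is not an exchange of } N.
\end{equation}
The six new elements are the columns $X=\{x_{1},x_{2},q_{0}\}$ and the rows
$Y=\{y_{1},y_{2},p_{0}\}$.
Let $A$ be the matroid $A_{s}$ on $X\cup Q$.
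Let $B$ be the copy of $A_{t}$ on $Y\cup P$ obtained by writing $y$ for $x$
and $p$ for $q$.
Then $X$ and $Y$ are bases of $A$ and $B$, and $B$ has the two-point lines
\[
R_{1}=\{y_{1},y_{2}\},\qquad R_{2}=\{y_{2},p_{0}\},\qquad
R_{3}=\{p_{0},p_{t}\}.
\]
We call the following pairs \emph{special}:
\[
\pi_{1}=(R_{1},C_{1}),\qquad \pi_{2}=(R_{2},C_{3}),\qquad
\pi_{3}=(R_{3},C_{2}).
\]
The two lines in a special pair are \emph{partners}.

\begin{claim}
\label{exists}
There is a based matroid, $W$, with rows $Y\cup P$ and columns $X\cup Q$,
whose exchanges are the non-special pairs $(R,C)$ such that $R$ is independent
in $B$ and $C$ is independent in $A$.
It is representable over every infinite field.
\end{claim}

\begin{proof}
Let $\mathbb{F}$ be an infinite field.
Represent $A$ by vectors $u_{e}\in\mathbb{F}^{3}$ and $B$ by vectors
$v_{f}\in\mathbb{F}^{3}$.
The lines $C_{1}$, $C_{2}$, and $C_{3}$ are not concurrent in this
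representation, since $C_{2}$ meets the other two in distinct points.
The same is true of $R_{1}$, $R_{2}$, and $R_{3}$.
So we can choose the two representations so that $C_{j}$ and its partner each
span the plane on which the $j$th coordinate vanishes.
Let $Z$ be the $3\times 3$ matrix with zeros on the diagonal and distinct
indeterminates, $z_{ij}$, elsewhere.
It is invertible.
Define $D_{fe}=v_{f}^{\mathsf T}Z^{-1}u_{e}$.

The matrix $D$ has rank three, and a $3\times 3$ submatrix is non-singular
exactly when its rows form a basis of $B$ and its columns form a basis of $A$.
The nine cofactors of $Z$ are, up to sign, distinct monomials, so no entry of
$D$ is zero.
For $R=\{f,f'\}$ and $C=\{e,e'\}$, form the non-zero cross products
$\alpha=u_{e}\times u_{e'}$ and $\beta=v_{f}\times v_{f'}$.
The cofactor matrix of $Z^{-1}$ is $Z^{\mathsf T}/\det Z$, so the
Cauchy--Binet formula gives
\[
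\det D[R,C]=\frac{1}{\det Z}\sum_{i\neq j}\alpha_{i}\beta_{j}z_{ij}.
\]
This vanishes if and only if $\alpha$ and $\beta$ are supported on the same
single coordinate, that is, if and only if $(R,C)$ is special.
Evaluate the indeterminates in $\mathbb{F}$ so that $\det Z$ and the non-zero
subdeterminants of $D$ remain non-zero.
Then $[I\,|\,D]$ represents the required matroid.
\end{proof}

Define $M=W+N$.
It has $n+6$ elements and rank $t+3$, and it is representable over every
infinite field by Lemma~\ref{sum}.
The construction respects duality.
If we interchange $x$ with $y$, $q$ with $p$, and $s$ with $t$, then $\pi_{1}$
is fixed, $\pi_{2}$ and $\pi_{3}$ trade places, and $M^{*}$ is the matroid
constructed from $N^{*}$.

\begin{claim}
\label{minors}
$M/X\ba Y=N$ and $M/P\ba Y=A$.
\end{claim}

\begin{proof}
Consider an exchange $(Y\cup R,X\cup C)$ of $M$, where $R\subseteq P$ and
$C\subseteq Q$.
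The part contributed by $W$ includes $Y$ and $X$, and has size at most three,
so it is $(Y,X)$.
As $(Y,X)$ is an exchange of $W$, we see that $(Y\cup R,X\cup C)$ is an
exchange of $M$ exactly when $(R,C)$ is an exchange of $N$.
This gives the first equality.
Since $Y$ contains no row of $N$, a pair $(Y,C)$ is an exchange of $M$ exactly
when it is an exchange of $W$, that is, when $C$ is a basis of $A$.
This gives the second.
\end{proof}

\begin{claim}
\label{relax}
For each $i\in\{1,2,3\}$, there is a based gammoid, $W_{i}$, whose exchanges
are those of $W$ together with $\pi_{i}$.
\end{claim}

\begin{proof}
Let $(R',C')$ and $(R'',C'')$ be the other two special pairs.
Extend $A$ to $A^{+}$ by placing $a_{1}$ and $a_{2}$ freely on the line
spanned by $C'$, and $a_{3}$ freely on $C''$.
Extend $B$ to $B^{+}$ by placing $b_{1}$ and $b_{2}$ freely on the line
spanned by $R''$, and $b_{3}$ freely on $R'$.
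In each case the new elements form a basis.
Let $W_{i}$ be the gammoid given by Lemma~\ref{product}.

Its exchanges of size at least three are those of $W$.
Every pair of size one is an exchange, as we see by taking $J=\{1,3\}$.
A pair $(R,C)$ of size two fails to be an exchange exactly when, for each $j$,
either $C$ spans $a_{j}$ or $R$ spans $b_{j}$.
The set of $j$ such that $C$ spans $a_{j}$ is $\{1,2\}$ if $C=C'$, is $\{3\}$
if $C=C''$, and is otherwise empty.
The corresponding set for $R$ is $\{3\}$ if $R=R'$, is $\{1,2\}$ if $R=R''$,
and is otherwise empty.
So the pairs that fail are exactly $(R',C')$ and $(R'',C'')$.
\end{proof}

\begin{claim}
\label{broken}
If $0<k<s$, then $W\ba q_{k}$ is a gammoid.
\end{claim}

\begin{proof}
We build a gammoid, $A^{+}$, from the basis $\{a_{1},a_{2},a_{3}\}$.
Add $q_{0}$ in parallel with $a_{1}$, and $x_{2}$ in parallel with $a_{3}$.
Place $x_{1}$ freely on the line spanned by $\{a_{2},a_{3}\}$, and $q_{s}$
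freely on the line spanned by $\{a_{1},a_{2}\}$.
For $i=1,\ldots,k-1$, place $q_{i}$ freely on the line spanned by
$F_{i}-q_{i}$.
Then, for $i=s-1,s-2,\ldots,k+1$, place $q_{i}$ freely on the line spanned by
$F_{i+1}-q_{i}$.
In these last two stages, each line has exactly two rank-one flats at the time
it is used.
Therefore $A^{+}\ba\{a_{1},a_{2},a_{3}\}=A\ba q_{k}$.
For each $j$, the only two-element set of columns that spans
$\{a_{1},a_{2},a_{3}\}-a_{j}$ is $C_{j}$.

Extend $B$ to $B^{+}$ by placing $b_{j}$ freely on the partner of $C_{j}$, for
$j=1,2,3$.
The new elements form a basis, so we can apply Lemma~\ref{product}.
The exchanges of size at least three in the resulting gammoid are those of
$W\ba q_{k}$.
Each column forms a basis with some two of $a_{1},a_{2},a_{3}$, and each row
forms a basis with any two of $b_{1},b_{2},b_{3}$.
So all pairs of size one are exchanges.
Finally, let $(R,C)$ have size two.
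Then $C$ spans at most two of the elements $a_{j}$, and $R$ spans $b_{j}$
exactly when it is the partner of $C_{j}$.
Thus $(R,C)$ fails to be an exchange if and only if, for some $j$, the set $R$
is the partner of $C_{j}$ and $C=C_{j}$.
Hence the gammoid is $W\ba q_{k}$.
\end{proof}

\begin{claim}
\label{proper}
Every proper minor of $M$ is a gammoid.
\end{claim}

\begin{proof}
Let $M_{i}=W_{i}+N$, which is a gammoid by~\ref{relax} and Lemma~\ref{sum}.
Every exchange of $M$ is an exchange of $M_{i}$.
We show that $M_{i}$ has no further exchange other than $\pi_{i}=(R,C)$.
Any other candidate has the form $(R\cup R',C\cup C')$, where $(R',C')$ is a
non-empty exchange of $N$ and the unions are disjoint.
By basis exchange in $N$, there are $f\in R'$ and $e\in C'$ such that
$(R'-f,C'-e)$ is an exchange of $N$.
Since $R$ and $C$ are two-point lines, $(R\cup f,C\cup e)$ is an exchange of
$W$.
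So $(R\cup R',C\cup C')$ is already an exchange of $M$.

Now let $e$ be any column.
It is neither a loop nor a coloop of $M$.
The pairs $\pi_{1}$ and $\pi_{2}$ have disjoint column sets, so one of them,
$\pi_{i}$, avoids $e$.
Then $M$ and $M_{i}$ have the same bases containing $e$, and $M/e=M_{i}/e$ is
a gammoid.
If $e$ belongs to some special pair, $\pi_{j}$, then $M\ba e=M_{j}\ba e$ is a
gammoid.
Otherwise $e=q_{k}$ with $0<k<s$, and $M\ba e=(W\ba e)+(N\ba e)$ is a gammoid
by~\ref{broken} and Lemma~\ref{sum}.
The same argument in $M^{*}$ deals with the rows.
\end{proof}

\begin{claim}
\label{conflict}
$M$ has no cut model.
\end{claim}

\begin{proof}
Let $K=M/(P-p_{t})\ba(Q-q_{s})$, a rank-$4$ matroid on eight elements.
By~\eqref{zero}, the exchanges of $K$ are the exchanges of $W$ that lie within
its ground set.
As $s,t\geq 2$, this ground set contains no three-point line of $A$ or $B$.
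Thus the four-element non-bases of $K$ are precisely
\begin{align*}
H_{0}&=\{x_{1},x_{2},q_{0},q_{s}\},&
H_{1}&=\{x_{1},x_{2},p_{0},p_{t}\},\\
H_{2}&=\{q_{0},q_{s},y_{1},p_{t}\},&
H_{3}&=\{x_{2},q_{0},y_{1},y_{2}\}.
\end{align*}
No two of these share three elements.
So they are circuit-hyperplanes, and every three-element set is independent.

Suppose that $M$ has a cut model.
We work in the induced model of $K$, and write $\mu$ for its function.
Choose $U_{i}$ tight for $H_{i}$, so that $\mu(U_{i})=3$.
By Lemma~\ref{tight}, for $i=1,2,3$, the sets $U_{0}\cap U_{i}$ and
$U_{0}\cup U_{i}$ are tight, with
\[
\mu(U_{0}\cap U_{i})=2\qquad\text{and}\qquad\mu(U_{0}\cup U_{i})=4.
\]
Define $D=U_{0}\cap U_{1}\cap U_{2}$ and $D'=U_{0}\cup U_{1}\cup U_{3}$.

We first show that $D$ is tight.
Let $V$ be tight for $\{p_{t}\}$.
By Lemma~\ref{tight}, both $(U_{0}\cap U_{1})\cup V$ and
$(U_{0}\cap U_{2})\cup V$ are tight.
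They meet $E(M)$ in $P\cup C_{1}$ and $P\cup C_{3}$ respectively.
So they belong to the induced model of $M/P\ba Y=A$, where they are tight for
$C_{1}$ and $C_{3}$.
Lemma~\ref{chain} shows that their intersection, $D\cup V$, is tight.
In the model of $K$, this says that $\mu(D\cup V)=1$.
Also, $D\cap V=((U_{0}\cap U_{1})\cap V)\cap U_{2}$ is tight for $\emptyset$,
by two applications of Lemma~\ref{tight}.
Therefore
\[
\mu(D)=\mu(D\cup V)+\mu(D\cap V)-\mu(V)=0,
\]
as we wanted.

In $K^{*}$, the complements of $H_{0}$, $H_{1}$, and $H_{3}$ play the roles of
$H_{0}$, $H_{1}$, and $H_{2}$ respectively.
Applying the previous paragraph to $M^{*}$ and the dual model, we find that
the complement of $D'$ is tight there.
Hence $D'$ is tight, and $\mu(D')=4$.

Now let $S=(U_{0}\cap U_{3})\cup(U_{2}\cap(U_{1}\cup U_{3}))$.
Then $S\cap U_{0}=(U_{0}\cap U_{3})\cup D$ and
$S\cup U_{0}=(U_{0}\cup U_{2})\cap D'$.
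Since $\mu$ is non-negative, and is at least four on any set containing
$E(K)$, modularity gives
\begin{align*}
\mu(S\cap U_{0})&=2+0-\mu(D\cap U_{3})\leq 2,\\
\mu(S\cup U_{0})&=4+4-\mu(D'\cup U_{2})\leq 4.
\end{align*}
Consequently $\mu(S)\leq 2+4-\mu(U_{0})=3$.
But $S\cap E(K)=\{x_{2},q_{0},y_{1},p_{t}\}$ is a basis of $K$, so
$\mu(S)\geq 4$, a contradiction.
\end{proof}

By Lemma~\ref{menger}, together with~\ref{minors}, \ref{proper},
and~\ref{conflict}, the matroid $M$ is an excluded minor with $N$ as a minor.
It remains to treat the gammoids that we set aside at the start.

Suppose that $N$ is uniform, with rank $t\geq 2$ and corank $s\geq 2$.
Let $N'$ be the based gammoid whose network has an arc from each element of
$Q$ to each element of $P$, except from $q_{s}$ to $p_{t}$.
Every pair other than $(\{p_{t}\},\{q_{s}\})$ is an exchange of $N'$, and that
pair is an exchange of $W$.
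So the excluded minor $M=W+N'$ satisfies $M/Y\ba X\cong N$.

Next suppose that $n\geq 4$ and that $N$ has rank or corank at most one.
By duality, we can assume that $r(N)\leq 1$.
Let $a$ be the number of non-loop elements of $N$.
We use the construction with $t=2$ and $s=n-2$.
If $a\geq 2$, let $N'=U_{1,1}\oplus U_{1,a-1}\oplus U_{0,n-a}$, where $p_{2}$
labels the first summand, and let $M=W+N'$.
Deleting $y_{1}$ from the rank-one matroid
$M/(X\cup p_{2})\ba\{y_{2},p_{0}\}$ gives $N'/p_{2}$.
Moreover, $y_{1}$ is not a loop of this matroid, since
$(\{y_{2},p_{0},p_{1}\},X)$ is an exchange of $W$.
So this minor of $M$ is isomorphic to $N$.
If $a\leq 1$, let $N'=U_{2,2}\oplus U_{0,n-2}$, so that $M=W+N'=W$.
As $W$ has corank $n+1$, it has $U_{0,n}$ as a minor.
Every basis of $W$ meets the line $\{y_{1},p_{0},p_{1}\}$ of $B$, so the other
$n+3$ elements lie in a hyperplane, which has rank four.
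Contracting a basis of that hyperplane shows that $W$ also has
$U_{1,1}\oplus U_{0,n-1}$ as a minor.

Finally, suppose that $n\leq 3$.
For $k\in\{3,4\}$, let $\Lambda_{k}$ be the simple rank-$3$ matroid on
$\{e_{i},f_{i}\colon i\in\mathbb{Z}_{k}\}$ whose lines with more than two
points are $L=\{e_{i}\colon i\in\mathbb{Z}_{k}\}$ and the sets
$\{e_{i},f_{i},f_{i+1}\}$.
We can represent it over any infinite field by cutting the sides of a $k$-gon
with a generic line.
All $k$ elements of $L$ are pinned and $\Lambda_{k}/L$ has corank $k-1$, so
$\Lambda_{k}$ is not a gammoid, by Lemma~\ref{line}.
Deleting an element breaks the $k$-gon, and what remains is built from a line
by adding a coloop and making principal extensions.
Contracting an element leaves a rank-$2$ matroid, which is a gammoid.
Thus $\Lambda_{k}$ is an excluded minor.
Every matroid with at most three elements is a minor of
$\Lambda_{3}\cong M(K_{4})$, except for $U_{1,1}\oplus U_{0,2}$ and its dual.
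These are minors of the eight-element matroids $\Lambda_{4}$ and
$\Lambda_{4}^{*}$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{sharp}}]
Let $M$ be an excluded minor with $M/X\ba Y=U_{t,t}\oplus U_{0,s}$, where $X$
is independent and $Y$ is coindependent.
Suppose that $|X|+|Y|\leq 5$.
By duality, we can assume that $|X|\leq 2$.
Let $L$ consist of $X$ and the $s$ loops of $M/X\ba Y$, so that $r(L)=|X|$.
Proposition~\ref{closure} implies that $M$ is simple.
Hence $|X|=2$, $|L|\geq 5$, and $|Y|\leq 3$.
The matroid $M/L$ has rank $t$ and $t+|Y|$ elements, so its corank is at most
three.

If some $e\in L$ is not pinned, then a subset of $E(M)-e$ spans $e$ exactly
when it spans $L-e$.
This makes $M$ a principal extension of the gammoid $M\ba e$, which is
impossible.
So every element of $L$ is pinned.
Choose $f\in L$.
The circuits that pin the elements of $L-f$ avoid $f$, so $L-f$ has at least
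four pinned elements in the gammoid $M\ba f$.
As $(M\ba f)/(L-f)=M/L$, this contradicts Lemma~\ref{line}.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{count}}]
A matroid with $n+6$ elements has at most
$2^{6}\binom{n+6}{6}\leq(n+6)^{6}$ minors with $n$ elements.
So the first inequality follows from Theorem~\ref{main}.

Fix an integer $c\geq 2$ and a real number $0<\varepsilon<1$, and let $n$ be
large.
Divide an $n$-element set into $k=\lfloor n/(2c)\rfloor$ groups of $c$ rows
each, and a set of $s\geq n/2$ columns.
Fix a set, $Q_{0}$, of $\lceil\varepsilon s\rceil$ columns.
For each group, build a rank-$c$ gammoid with that group as its distinguished
basis: add the elements of $Q_{0}$ in general position, and place each other
column freely on the span of some $c-1$ elements of $Q_{0}$.
Different choices of these subsets give different matroids.
The sum of the $k$ based gammoids is a gammoid by Lemma~\ref{sum}, and we
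recover each summand by contracting the rows in the other groups.
Therefore
\[
\gamma_{n}\geq\frac{1}{n!}\binom{|Q_{0}|}{c-1}^{k(s-|Q_{0}|)}
=n^{((1-\varepsilon)(1-1/c)/4-o(1))n^{2}}.
\]
Since $c$ and $\varepsilon$ are arbitrary,
$\gamma_{n}\geq n^{(1/4-o(1))n^{2}}$, and the bound on $\xi_{n}$ follows.
We also deduce that $\log\xi_{n+6}\geq(1-o(1))\log\gamma_{n}$.

Nelson \cite{Nel18} proved that, for $n\geq 12$, there are at most
$2^{n^{3}/4}$ representable matroids on an $n$-element set.
Thus $\log\gamma_{n}$ is bounded by a polynomial, so
$\liminf_{n}(\log\gamma_{n+6}/\log\gamma_{n})\leq 1$.
This gives the last assertion.
\end{proof}

\end{document}
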